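\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cont}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A Lipschitz Sobczyk theorem]{A Lipschitz Sobczyk Theorem for Weakly Compactly Generated Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
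We prove that every Lipschitz map from a weakly compactly generated Banach space into $\ell_\infty/c_0$ lifts to $\ell_\infty$, with the optimal loss of a factor $3$. More generally, if a Banach space $Y$ contains $c_0(I)$ and the quotient is weakly compactly generated, then $Y$ is Lipschitz isomorphic to $c_0(I)\oplus Y/c_0(I)$. For weakly Lindel\"of determined spaces the lifting statement fails in density continuum and is independent of ZFC in density $\aleph_1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and organisation}\label{sec:intro}

Sobczyk's theorem \cite{Sobczyk} implies that every operator from a separable Banach space into $\ell_\infty/c_0$ lifts through the quotient map $Q\colon\ell_\infty\to\ell_\infty/c_0$. Equivalently, $c_0$ is complemented in $Y$ whenever $Y/c_0$ is separable. Johnson and Lindenstrauss showed that this can fail when $Y/c_0$ is a nonseparable Hilbert space \cite{JL}. In 1978, Aharoni and Lindenstrauss discovered that the obstruction may vanish for Lipschitz maps: $Q$ has a Lipschitz section over the copy of $c_0(\cont)$ spanned by an almost disjoint family \cite{AhL}. This gave the first pair of Lipschitz isomorphic Banach spaces which are not linearly isomorphic. Deville, Godefroy and Zizler extended the method to $C(K)$-spaces with $K$ scattered of finite height \cite{DGZ}. In the opposite direction, Kalton proved that $Q$ has no uniformly continuous section on the unit ball, and not even over a copy of $C[0,\omega_1]$ \cite{Kalton}.

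These results leave open the problem of deciding over which spaces Lipschitz liftings exist, and in particular whether reflexivity or weak compact generation suffices. It is a strong form of the problem of which nonseparable spaces Lipschitz embed into $\ell_\infty$; see \cite{Kalton} and the survey \cite{GLZ}. Indeed, every space of density $\aleph_1$ is a subspace of $\ell_\infty/c_0$, and a section of $Q$ over it is an embedding into $\ell_\infty$. Kalton obtained such embeddings for spaces with an unconditional basis of cardinality at most $\cont$. That result, like the liftings mentioned above, depends on a lattice structure.

We solve the lifting problem for all weakly compactly generated (WCG) spaces, with no restriction on the density and for all quotients of $\ell_\infty(I)$ by closed ideals.

\begin{theorem}\label{thm:main}
Let $X$ be a WCG Banach space, let $I$ be a set, and let $J$ be a closed ideal of $\ell_\infty(I)$. Every Lipschitz map $T\colon X\to\ell_\infty(I)/J$ has a lifting $g\colon X\to\ell_\infty(I)$ with
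\[
 \Lip(g)\leq3\Lip(T).
\]
The constant $3$ cannot be lowered, even when $X$ is isomorphic to a Hilbert space and $T$ is a linear isometry into $\ell_\infty/c_0$.
\end{theorem}

It follows that $Y$ is Lipschitz isomorphic to $c_0(I)\oplus Y/c_0(I)$ whenever the quotient is WCG. The linear statement fails even for WCG spaces $Y$ once $|I|\geq\aleph_\omega$ \cite{ACGJM}. It also follows that the Aharoni--Lindenstrauss phenomenon is general: \emph{every} nonseparable WCG space containing $c_0$ is Lipschitz isomorphic to a space which is not WCG. See Corollaries~\ref{cor:sobczyk} and~\ref{cor:nonunique}.

The hypothesis of Theorem~\ref{thm:main} cannot be relaxed to the larger class of weakly Lindel\"of determined (WLD) spaces. Since $C[0,\omega_1]$ is not WLD, this requires a new example.

\begin{theorem}\label{thm:wld}
\leavevmode
\begin{enumerate}
\item[(i)] There is a WLD subspace $X$ of $\ell_\infty/c_0$, of density $\cont$ and isometric to $C(K)$ for a Corson compact space $K$, such that $B_X$ does not embed uniformly and $X$ does not embed coarsely into $\ell_\infty$. In particular, $Q$ has no uniformly continuous section over $B_X$.
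\item[(ii)] Under Martin's axiom, the lifting assertion of Theorem~\ref{thm:main} holds for every WLD space of density less than $\cont$.
\end{enumerate}
\end{theorem}

Hence ZFC does not decide whether every WLD space of density $\aleph_1$ Lipschitz embeds into $\ell_\infty$; see Corollary~\ref{cor:independence}.

\subsection{Idea of the proof and organisation}
Lift $T$ arbitrarily. On a given finite set, almost every coordinate of this lifting is nearly Lipschitz, but the exceptional coordinates depend on the set. To glue these local liftings, we attach a finite set of \emph{hubs} to each point of a dense set, so that any two points $x,y$ share a hub $z$ with
\[
 \norm{x-z}+\norm{z-y}\leq3\norm{x-y}
\]
up to a small error. A coordinate which is good on the hubs of $x$ and on the hubs of $y$ is then good for the pair $x,y$, and McShane's extension formula produces the lifting. The condition is a metric analogue of the Freese--Nation property from lattice theory \cite{FN}, and it turns out to be necessary as well.

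Hubs are found by truncating finite linear combinations of a generating set. The truncations may have very large norm, since no unconditionality is available. However, in a WCG space each functional is large on only finitely many generators, and a pigeonhole argument then selects a truncation which works. For WLD spaces we make the required choices by a ccc forcing. The counterexample places Kalton's interlacing argument \cite{Kalton} on a tree with no uncountable chains.

Section~\ref{sec:prelim} fixes notation and relates liftings to direct sums. Section~\ref{sec:hubs} characterises the existence of liftings, with the exact constant, in terms of hubs. In Section~\ref{sec:summation} we construct hubs and prove Theorem~\ref{thm:main} and Theorem~\ref{thm:wld}(ii). Section~\ref{sec:counter} contains the counterexample and its consequences.

\section{Notation and preliminary results}\label{sec:prelim}

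Banach spaces are real, operators are bounded and linear, and $B_X$ is the closed unit ball of $X$. We write $\cont$ for the cardinality of the continuum. A map $F$ between metric spaces is a \emph{uniform embedding} if it is injective and both $F$ and its inverse are uniformly continuous. It is a \emph{coarse embedding} if
\[
 \rho_1(d(x,y))\leq d(Fx,Fy)\leq\rho_2(d(x,y))
\]
for nondecreasing real functions $\rho_1,\rho_2$ with $\rho_1(t)\to\infty$ as $t\to\infty$.

The proper closed ideals of $\ell_\infty(I)$ are the spaces
\[
 c_0(\F)=\bigl\{u\in\ell_\infty(I):\lim\nolimits_{\F}u_i=0\bigr\},
\]
where $\F$ is a filter on $I$. The quotient map $Q_\F$ onto $\ell_\infty(I)/c_0(\F)$ satisfies $\norm{Q_\F u}=\limsup_\F|u_i|$. For the cofinite filter on an infinite set, $c_0(\F)=c_0(I)$.

\begin{definition}
Let $\lambda\geq1$. A Banach space $X$ is \emph{$\lambda$-liftable} if, for every filter $\F$ on every set $I$ and every $1$-Lipschitz map $T\colon X\to\ell_\infty(I)/c_0(\F)$, there is a $\lambda$-Lipschitz map $g\colon X\to\ell_\infty(I)$ with $Q_\F g=T$.
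\end{definition}

A space is \emph{WCG} if it is the closed linear span of a weakly compact set. It is \emph{WLD} if its dual ball is Corson compact in the weak star topology. We use the following standard facts. The first two are due to Amir and Lindenstrauss \cite{AmL}. They and the third can be found in \cite[Chapters~5 and~6]{HMVZ}. The fourth follows from Parovi\v cenko's theorem \cite{Parovicenko}.

\begin{theorem}\label{thm:facts}
\leavevmode
\begin{enumerate}
\item[(i)] Every WCG space $X$ has a linearly dense subset $\Gamma$ such that $\{\gamma\in\Gamma:|f(\gamma)|>\eta\}$ is finite for all $f\in X^*$ and $\eta>0$.
\item[(ii)] Every infinite-dimensional subspace of a WCG space is contained in a complemented subspace of the same density.
\item[(iii)] A Banach space $X$ is WLD if and only if it has a linearly dense subset $\Gamma$ such that $\{\gamma\in\Gamma:f(\gamma)\neq0\}$ is countable for all $f\in X^*$.
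\item[(iv)] Every Banach space of density at most $\aleph_1$ is linearly isometric to a subspace of $\ell_\infty/c_0$.
\end{enumerate}
\end{theorem}

The passage from liftings to direct sums is the usual one; compare \cite{AhL}.

\begin{lemma}\label{lem:split}
Let $j\colon c_0(\F)\to Y$ be an isomorphic embedding and let $q\colon Y\to X$ be a surjective operator with kernel $j(c_0(\F))$. If $X$ is $\lambda$-liftable for some $\lambda$, then $q$ has a Lipschitz section and $Y$ is Lipschitz isomorphic to $c_0(\F)\oplus X$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $j^{-1}$ extends to an operator $E\colon Y\to\ell_\infty(I)$. Since $Q_\F E$ vanishes on $\ker q$, it equals $Tq$ for an operator $T$ on $X$. Let $g$ be a Lipschitz lifting of $T$ and put
\[
 r(y)=Ey-g(qy)\qquad(y\in Y).
\]
Then $r$ is Lipschitz, takes values in $c_0(\F)$, and satisfies $r(y+ju)=r(y)+u$ for $u\in c_0(\F)$. Thus $y-jr(y)$ depends only on $x=qy$; call it $s(x)$. By the open mapping theorem there is $C$ such that any $x,x'\in X$ have preimages $y,y'$ with $\norm{y-y'}\leq C\norm{x-x'}$. Hence $s$ is a Lipschitz section of $q$. The Lipschitz maps $y\mapsto(r(y),qy)$ and $(u,x)\mapsto ju+s(x)$ are inverse to each other.
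\end{proof}

\section{A metric characterisation of liftability}\label{sec:hubs}

\begin{definition}\label{def:hubs}
A \emph{$\lambda$-hub system} in a Banach space $X$ is a family of triples $(x_\alpha,H_\alpha,\eps_\alpha)$, where $H_\alpha\subseteq X$ is finite, $x_\alpha\in H_\alpha$ and $\eps_\alpha>0$, with the following properties.
\begin{enumerate}
\item[(H1)] For every $\eps>0$, the set $\{x_\alpha:\eps_\alpha<\eps\}$ is dense in $X$.
\item[(H2)] For all $\alpha,\beta$ there is $z\in H_\alpha\cap H_\beta$ such that
\[
 \norm{x_\alpha-z}+\norm{z-x_\beta}\leq\lambda\norm{x_\alpha-x_\beta}+\eps_\alpha+\eps_\beta.
\]
\end{enumerate}
\end{definition}

Only the sufficiency in the next theorem is used later. The necessity shows that nothing is lost by working with hubs.

\begin{theorem}\label{thm:hubs}
A Banach space is $\lambda$-liftable if and only if it has a $\lambda$-hub system.
\end{theorem}

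\begin{proof}
Suppose that $X$ has a $\lambda$-hub system and that $T\colon X\to\ell_\infty(I)/c_0(\F)$ is $1$-Lipschitz. Choose any map $L=(L_i)_{i\in I}\colon X\to\ell_\infty(I)$ with $Q_\F L=T$. For $u,v\in X$ we have $\limsup_\F|L_i(u)-L_i(v)|\leq\norm{u-v}$. As $H_\alpha$ is finite, the set
\[
 I_\alpha=\bigl\{i\in I:|L_i(u)-L_i(v)|\leq\norm{u-v}+\eps_\alpha\text{ for all }u,v\in H_\alpha\bigr\}
\]
belongs to $\F$. Passing through the common hub given by (H2), we obtain
\begin{equation}\label{eq:pair}
 |L_i(x_\alpha)-L_i(x_\beta)|\leq\lambda\norm{x_\alpha-x_\beta}+2\eps_\alpha+2\eps_\beta
 \qquad(i\in I_\alpha\cap I_\beta).
\end{equation}

Fix an index $\alpha_0$. For $i\notin I_{\alpha_0}$ put $g_i=0$. For $i\in I_{\alpha_0}$ put
\[
 g_i(x)=\inf\bigl\{L_i(x_\beta)+2\eps_\beta+\lambda\norm{x-x_\beta}:\beta\text{ such that }i\in I_\beta\bigr\}.
\]
Let $i\in I_\alpha\cap I_{\alpha_0}$ and $x=x_\alpha$. By \eqref{eq:pair}, every term in the infimum is at least $L_i(x_\alpha)-2\eps_\alpha$. The term with $\beta=\alpha$ equals $L_i(x_\alpha)+2\eps_\alpha$. Therefore
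\begin{equation}\label{eq:close}
 |g_i(x_\alpha)-L_i(x_\alpha)|\leq2\eps_\alpha\qquad(i\in I_\alpha\cap I_{\alpha_0}).
\end{equation}
The case $\alpha=\alpha_0$ shows that the numbers $g_i(x_{\alpha_0})$ are finite and uniformly bounded. An infimum of $\lambda$-Lipschitz functions which is finite at one point is $\lambda$-Lipschitz. Hence $g=(g_i)_{i\in I}$ is a $\lambda$-Lipschitz map into $\ell_\infty(I)$. By \eqref{eq:close},
\[
 \norm{Q_\F g(x_\alpha)-T(x_\alpha)}\leq2\eps_\alpha
\]
for every $\alpha$. Both $Q_\F g$ and $T$ are continuous, so (H1) gives $Q_\F g=T$.

Conversely, suppose that $X$ is $\lambda$-liftable. Let $I$ be the set of all functions $\varphi\colon X\to\R$ with $|\varphi(x)|\leq\norm x$ for every $x$. For finite $H\subseteq X$, let $I_H$ consist of those $\varphi\in I$ which are $1$-Lipschitz on $H$. These sets are nonempty and $I_{H\cup H'}\subseteq I_H\cap I_{H'}$, so they form a base of a filter $\F$. The map
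\[
 T(x)=Q_\F\bigl((\varphi(x))_{\varphi\in I}\bigr)
\]
is $1$-Lipschitz. Let $g=(g_\varphi)_{\varphi\in I}$ be a $\lambda$-Lipschitz lifting. For $\alpha=(x,\eps)\in X\times(0,1)$, put $x_\alpha=x$ and $\eps_\alpha=\eps$, and choose a finite set $H_\alpha$ containing $0$ and $x$ such that
\[
 |g_\varphi(x)-\varphi(x)|\leq\eps\qquad(\varphi\in I_{H_\alpha}).
\]
Then (H1) is clear. Given $\alpha,\beta$, put $H=H_\alpha\cap H_\beta$ and define
\[
 \psi(u)=
 \begin{cases}
 \norm{x_\alpha-u},&u\in H_\alpha,\\
 \min_{z\in H}\bigl(\norm{x_\alpha-z}+\norm{z-u}\bigr),&u\in H_\beta.
 \end{cases}
\]
The two formulae agree on $H$, and $\psi$ is $1$-Lipschitz on each of $H_\alpha$ and $H_\beta$. Let $\varphi=\psi-\psi(0)$ on $H_\alpha\cup H_\beta$ and $\varphi=0$ elsewhere. Since $0\in H$, we have $\varphi\in I_{H_\alpha}\cap I_{H_\beta}$. Consequently,
\[
 \psi(x_\beta)=\varphi(x_\beta)-\varphi(x_\alpha)
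 \leq\lambda\norm{x_\alpha-x_\beta}+\eps_\alpha+\eps_\beta,
\]
which is (H2).
\end{proof}

\section{The summation map and the construction of hubs}\label{sec:summation}

Throughout this section, $\Gamma$ is a linearly dense subset of a Banach space $X$, and $N$ is a \emph{$1$-norming} subspace of $X^*$, that is, $\norm x=\sup_{f\in B_N}f(x)$ for every $x\in X$. For the main theorems one may take $N=X^*$. Let $D$ be the set of finitely supported functions from $\Gamma$ to $\mathbb Q$, and consider the summation map
\[
 \sigma\colon D\longrightarrow X,\qquad\sigma u=\sum_{\gamma\in\Gamma}u(\gamma)\gamma.
\]
Its range is dense. For $u\in D$ and $m\in\N$, fix $f_{u,m}\in B_N$ with
\[
 f_{u,m}(\sigma u)\geq\norm{\sigma u}-1/m.
\]
For a finite set $F\subseteq\Gamma$, put
\[
 D(F,m)=\Bigl\{u\in D:\supp u\subseteq F,\ m!\,u\text{ is integer-valued},\ \sum_\gamma|u(\gamma)|\leq m\Bigr\}.
\]
These sets are finite, increase with $F$ and $m$, and are stable under multiplication by indicator functions. Each $a\in D$ belongs to $D(\supp a,m)$ for all large $m$.

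\begin{definition}
A \emph{frame} is a tuple $\alpha=(m,a,F_0,\ldots,F_{m+1})$, where $m\in\N$, the sets $F_0\subseteq\cdots\subseteq F_{m+1}\subseteq\Gamma$ are finite, $a\in D(F_0,m)$ and $|\supp a|\leq m$. We write $m_\alpha=m$ and $a_\alpha=a$, and put
\[
 G_j(\alpha)=\{f_{a-v,m}:v\in D(F_j,m)\}\qquad(0\leq j\leq m).
\]
A point $\gamma\in\Gamma$ is \emph{tame for $\alpha$} if, for each $0\leq j\leq m$, either $\gamma\in F_{j+1}$ or $|f(\gamma)|\leq m^{-2}$ for all $f\in G_j(\alpha)$.

A frame $\alpha$ \emph{controls} a frame $\beta$ if $m_\alpha\geq m_\beta$ and every point of $\supp a_\beta$ is tame for $\alpha$. Two frames are \emph{comparable} if one controls the other. A family of frames is \emph{complete} if its members are pairwise comparable and, for all $a\in D$ and $k\in\N$, it contains a frame $\alpha$ with $a_\alpha=a$ and $m_\alpha\geq k$.
\end{definition}

Every point of $F_0$ is tame for $\alpha$, so each frame controls itself.

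\begin{proposition}\label{prop:frames}
If there is a complete family of frames, then $X$ is $3$-liftable.
\end{proposition}

\begin{proof}
For $\alpha=(m,a,F_0,\ldots,F_{m+1})$ in the family, put
\[
 x_\alpha=\sigma a,\qquad H_\alpha=\sigma\bigl(D(F_{m+1},m)\bigr),\qquad\eps_\alpha=2/m.
\]
By Theorem~\ref{thm:hubs}, it suffices to show that this is a $3$-hub system. Completeness gives (H1). For (H2), we may assume that $\alpha$ controls $\beta$. Write $b=a_\beta$.

The $m+1$ sets $F_{j+1}\setminus F_j$, $0\leq j\leq m$, are disjoint, and $|\supp b|\leq m_\beta\leq m$. Choose $j$ such that $F_{j+1}\setminus F_j$ does not meet $\supp b$, and put
\[
 v=b\,\mathbf 1_{F_j},\qquad z=\sigma v.
\]
Since $v$ is a truncation of $b$, we have $z\in H_\beta$. Since $m_\beta\leq m$, we have $v\in D(F_j,m)$. Hence $z\in H_\alpha$ and $f=f_{a-v,m}\in G_j(\alpha)$.

Every $\gamma\in\supp(b-v)$ is tame for $\alpha$ and lies outside $F_{j+1}$, so $|f(\gamma)|\leq m^{-2}$. Thus $|f(x_\beta-z)|\leq1/m$, and
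\[
 \norm{x_\alpha-z}\leq f(x_\alpha-x_\beta)+f(x_\beta-z)+\frac1m
 \leq\norm{x_\alpha-x_\beta}+\frac2m.
\]
The triangle inequality gives $\norm{z-x_\beta}\leq2\norm{x_\alpha-x_\beta}+2/m$. Adding the two estimates and using $4/m\leq\eps_\alpha+\eps_\beta$ proves (H2).
\end{proof}

\begin{proposition}\label{prop:wcg}
Suppose that $\{\gamma\in\Gamma:|f(\gamma)|>\eta\}$ is finite for all $f\in N$ and $\eta>0$. Then $X$ is $3$-liftable.
\end{proposition}

\begin{proof}
Consider the family of frames for which every point of $\Gamma$ is tame. Any two of them are comparable, since $\alpha$ controls $\beta$ whenever $m_\alpha\geq m_\beta$. Given $a\in D$ and $k\in\N$, put $F_0=\supp a$ and choose $m\geq\max\{k,|F_0|\}$ with $a\in D(F_0,m)$. For $0\leq j\leq m$, define recursively
\[
 F_{j+1}=F_j\cup\bigl\{\gamma\in\Gamma:|f_{a-v,m}(\gamma)|>m^{-2}\text{ for some }v\in D(F_j,m)\bigr\}.
\]
These sets are finite by hypothesis, and the resulting frame belongs to the family. The family is therefore complete, and Proposition~\ref{prop:frames} applies.
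\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:facts}(i) and Proposition~\ref{prop:wcg} with $N=X^*$, every WCG space is $3$-liftable. Rescaling $T$ gives the first assertion.

For the optimality of the constant, let $X=\R\oplus\ell_2(\omega_1)$ with the norm
\[
 \norm{(t,u)}=\max\Bigl\{\tfrac13\bigl(t^2+\norm u_2^2\bigr)^{1/2},\ \sup_{\xi<\omega_1}|t+u_\xi|\Bigr\}.
\]
This space is isomorphic to a Hilbert space. The vectors $x_\xi=(-\frac12,2e_\xi)$ satisfy
\[
 \norm{2x_\xi}=3,\qquad\norm{x_\xi+x_\zeta}=1\qquad(\xi\neq\zeta).
\]
Let $T\colon X\to\ell_\infty/c_0$ be a linear isometry, as in Theorem~\ref{thm:facts}(iv), and let $g=(g_n)$ be a lifting of $T$. Then $\norm{g(x)-g(y)}\geq\norm{x-y}$ for all $x,y$. Given $\eta>0$, choose for each $\xi$ a coordinate $n$ with
\[
 |g_n(x_\xi)-g_n(-x_\xi)|>3-\eta.
\]
Uncountably many $\xi$ share the same $n$, and among them there are $\xi\neq\zeta$ with $|g_n(x_\xi)-g_n(x_\zeta)|<\eta$. Hence $|g_n(x_\zeta)-g_n(-x_\xi)|>3-2\eta$, although $x_\zeta$ and $-x_\xi$ are at distance $1$. Thus $\Lip(g)\geq3$.
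\end{proof}

\begin{remark}
Proposition~\ref{prop:wcg} also applies, after an equivalent renorming, to every space with a norming Markushevich basis. One takes $\Gamma$ to be the basis and $N$ to be the span of the coordinate functionals. In particular, a space with an unconditional basis of any cardinality is $\lambda$-liftable for some $\lambda$.
\end{remark}

Lemma~\ref{lem:split} now yields the Lipschitz version of Sobczyk's theorem.

\begin{corollary}\label{cor:sobczyk}
Let $Z$ be a subspace of a Banach space $Y$ which is isomorphic to $c_0(I)$, or to any closed ideal of some $\ell_\infty(I)$. If $Y/Z$ is WCG, then the quotient map has a Lipschitz section and $Y$ is Lipschitz isomorphic to $Z\oplus Y/Z$.
\end{corollary}

\begin{corollary}\label{cor:nonunique}
Let $X$ be a nonseparable WCG space. Then $c_0\oplus X$ is Lipschitz isomorphic to a Banach space which is not WCG. If $X$ has density $\aleph_1$, this space can be chosen to be a subspace of $\ell_\infty$. If $X$ contains $c_0$, the same conclusions hold for $X$ itself.
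\end{corollary}

\begin{proof}
By Theorem~\ref{thm:facts}(ii), write $X=X_1\oplus X_2$ with $X_1$ of density $\aleph_1$, taking $X_2=\{0\}$ if $X$ has that density. Regard $X_1$ as a subspace of $\ell_\infty/c_0$ and put $Y_1=Q^{-1}(X_1)$. Since $X_1$ is WCG, Corollary~\ref{cor:sobczyk} shows that $c_0\oplus X$ is Lipschitz isomorphic to $Y_1\oplus X_2$. Weakly compact subsets of $\ell_\infty$ are separable and $Y_1$ is not, so neither $Y_1$ nor $Y_1\oplus X_2$ is WCG.

Finally, a copy of $c_0$ in $X$ is complemented, by Theorem~\ref{thm:facts}(ii) and Sobczyk's theorem. In that case $X$ is linearly isomorphic to $c_0\oplus X$.
\end{proof}

In a WLD space the recursion in Proposition~\ref{prop:wcg} may produce infinite sets, so we choose the frames generically. We use Martin's axiom and the $\Delta$-system lemma as in \cite{Kunen}. The ultrafilter step below is modelled on the proof that Aronszajn trees can be specialised \cite{BMR}.

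\begin{proof}[Proof of Theorem~\ref{thm:wld}(ii)]
Let $X$ be WLD of density $\kappa<\cont$. Take $N=X^*$ and $\Gamma$ as in Theorem~\ref{thm:facts}(iii). Passing to a linearly dense subset, we may assume that $|\Gamma|\leq\kappa$. Let $\mathbb P$ be the set of finite families of pairwise comparable frames, ordered by reverse inclusion. For $p\in\mathbb P$, put
\[
 S(p)=\bigcup_{\alpha\in p}\supp a_\alpha,\qquad
 G(p)=\bigcup_{\alpha\in p}\ \bigcup_{0\leq j\leq m_\alpha}G_j(\alpha).
\]
Both sets are finite.

For $a\in D$ and $k\in\N$, the conditions containing a frame $\alpha$ with $a_\alpha=a$ and $m_\alpha\geq k$ form a dense subset of $\mathbb P$. Indeed, given $p$, take $m$ sufficiently large and
\[
 F_0=\cdots=F_{m+1}=\supp a\cup S(p).
\]
The resulting frame controls every member of $p$. There are at most $\kappa$ of these dense sets, and the union of a filter meeting them all is a complete family. By Proposition~\ref{prop:frames} and Martin's axiom, it remains to prove that $\mathbb P$ is ccc.

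Let $(p_\xi)_{\xi<\omega_1}$ be nonempty conditions. After passing to an uncountable subfamily, we may assume that $S(p_\xi)=R\cup B_\xi$, where the sets $R$ and $B_\xi$, $\xi<\omega_1$, are pairwise disjoint. We may also write
\[
 p_\xi=\{\alpha_1^\xi,\ldots,\alpha_n^\xi\},\qquad G(p_\xi)=\{f_1^\xi,\ldots,f_s^\xi\},
\]
where $n$, $s$ and the following data are independent of $\xi$:
\[
 m_l=m_{\alpha_l^\xi},\qquad
 R_l=R\cap\supp a_{\alpha_l^\xi},\qquad
 R_l'=\{\gamma\in R:\gamma\text{ is tame for }\alpha_l^\xi\}.
\]
Each functional is countably supported on $\Gamma$ and the sets $B_\xi$ are disjoint. A further thinning by transfinite recursion therefore ensures that every member of $G(p_\xi)$ vanishes on $B_\zeta$ whenever $\xi<\zeta$.

Put $\delta=\min_l m_l^{-2}$. We claim that, for some $\xi<\zeta$,
\begin{equation}\label{eq:small}
 |f(\gamma)|\leq\delta\qquad(f\in G(p_\zeta),\ \gamma\in B_\xi).
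\end{equation}
Suppose not. Let $\mathcal U$ be an ultrafilter on $\omega_1$ containing the co-countable sets, and let $f_i$ be the weak star limit of $(f_i^\zeta)_\zeta$ along $\mathcal U$. For each $\xi$ there are $i\leq s$ and $\gamma\in B_\xi$ such that $\{\zeta:|f_i^\zeta(\gamma)|>\delta\}\in\mathcal U$, and then $|f_i(\gamma)|\geq\delta$. Hence some $f_i$ is nonzero at uncountably many points of $\Gamma$. This contradiction proves the claim.

Fix $\xi<\zeta$ as in \eqref{eq:small}. Every point of $B_\xi$ is tame for every frame in $p_\zeta$, and every point of $B_\zeta$ is tame for every frame in $p_\xi$. Let $k,l\leq n$. Since $\alpha_k^\xi$ and $\alpha_l^\xi$ are comparable, either
\[
 m_k\geq m_l\text{ and }R_l\subseteq R_k',\qquad\text{or}\qquad
 m_l\geq m_k\text{ and }R_k\subseteq R_l'.
\]
In the first case $\alpha_k^\xi$ controls $\alpha_l^\zeta$, and in the second $\alpha_l^\zeta$ controls $\alpha_k^\xi$. Thus $p_\xi\cup p_\zeta\in\mathbb P$, and $\mathbb P$ is ccc.
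\end{proof}

\section{The weakly Lindel\"of determined counterexample}\label{sec:counter}

A \emph{tree} is a partially ordered set in which the predecessors of each node are well ordered. A subset is \emph{dense above} a node $u$ if every node $u'\geq u$ lies below one of its members, and it is \emph{dense} if it is dense above every node. We need a nonempty tree $\mathcal T$ such that
\begin{enumerate}
\item[(T1)] $|\mathcal T|\leq\cont$, every chain is countable, and no node is maximal;
\item[(T2)] every countable intersection of dense upward closed sets is dense.
\end{enumerate}

The classical example comes from \cite{BHK}, and its use for constructing Corson compacta is due to Todor\v cevi\'c \cite{Todorcevic}. Let $S\subseteq\omega_1$ be stationary with stationary complement. Let $\mathcal T$ consist of the nonempty compact subsets of $\omega_1$ contained in $S$, ordered by end-extension. This tree has cardinality $\cont$ and no maximal nodes. The union of an uncountable chain would be a closed unbounded subset of $S$, so (T1) holds.

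For (T2), let $O_0,O_1,\ldots$ be dense and upward closed, and let $t_0\in\mathcal T$. Choose a countable elementary submodel $M$ of a sufficiently large $H(\theta)$ which contains these objects and $S$, and satisfies $\delta=M\cap\omega_1\in S$. Choose $t_0<t_1<\cdots$ in $M$ with $t_{n+1}\in O_n$ and $\sup_n\max t_n=\delta$. Then $\{\delta\}\cup\bigcup_nt_n$ is a node above $t_0$ belonging to every $O_n$.

We first realise the tree inside the algebra $\ell_\infty/c_0$.

\begin{proposition}\label{prop:space}
There are nonzero idempotents $(\chi_t)_{t\in\mathcal T}$ in $\ell_\infty/c_0$ such that $\chi_s-\chi_t$ is a nonzero idempotent when $s<t$, and $\chi_s\chi_t=0$ when $s$ and $t$ are incomparable. The closed linear span $X_{\mathcal T}$ of these idempotents and the unit is WLD, has density $|\mathcal T|$, and is isometric to $C(K)$ for a Corson compact space $K$.
\end{proposition}

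\begin{proof}
We choose infinite sets $A_t\subseteq\N$ by recursion on the height of $t$. Let $P$ be the set of strict predecessors of some node, and suppose that $(A_s)_{s\in P}$ has been chosen and decreases modulo finite sets. Since $P$ is countable, there is an infinite set $W_P$ almost contained in each $A_s$, $s\in P$. Take an almost disjoint family of $\cont$ infinite subsets of $W_P$, and assign distinct members of it to the nodes whose set of strict predecessors is $P$.

If $s<t$, then $A_t\setminus A_s$ is finite and $A_s\setminus A_t$ is infinite. If $s$ and $t$ are incomparable, there are distinct nodes $s'\leq s$ and $t'\leq t$ with the same strict predecessors, so $A_s\cap A_t$ is finite. Thus the elements $\chi_t=Q\mathbf 1_{A_t}$ have the stated properties. They are at mutual distance $1$, which gives the density of $X_{\mathcal T}$.

Let $f\in X_{\mathcal T}^*$ and $\eta>0$. The idempotents indexed by an antichain are disjoint. Hence the set $\{t:|f(\chi_t)|>\eta\}$ contains no antichain with more than $\norm f/\eta$ elements. By Dilworth's theorem it is a finite union of chains, so it is countable by (T1). Theorem~\ref{thm:facts}(iii) shows that $X_{\mathcal T}$ is WLD.

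Finally, $\chi_s\chi_t\in\{0,\chi_s,\chi_t\}$, so $X_{\mathcal T}$ is a closed unital subalgebra of $\ell_\infty/c_0=C(\beta\N\setminus\N)$. It is therefore isometric to some $C(K)$. The space $K$ embeds in the dual ball and hence is Corson compact.
\end{proof}

The next lemma is a tree version of the fact that Specker graphs on $\omega_1$ have uncountable chromatic number; see \cite{EH}.

\begin{lemma}\label{lem:ramsey}
Let $k\in\N$, and colour the strictly increasing $2k$-tuples in $\mathcal T$ with countably many colours. Then there are tuples
\[
 (t_1,\ldots,t_k,s_1,\ldots,s_k)\quad\text{and}\quad(t_1',\ldots,t_k',s_1',\ldots,s_k')
\]
of the same colour such that $s_1<t_1'<s_2<t_2'<\cdots<s_k<t_k'$.
\end{lemma}

\begin{proof}
We first record a consequence of (T2). If countably many sets $E_c$ cover $\{t:t\geq u\}$, then one of them is dense above some $u'\geq u$. Otherwise, for each $c$, the nodes which are either incomparable with $u$, or lie above $u$ and below no member of $E_c$, form a dense upward closed set. A node above $u$ in all these sets would belong to no $E_c$.

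Consider pairs $(\bar t,u)$, where $\bar t$ is a strictly increasing tuple of length $j\leq2k$ and $u$ is a node above all its entries, with equality allowed. We define when $(\bar t,u)$ \emph{forces} a colour $c$ by downward recursion on $j$. For $j=2k$, it means that $\bar t$ has colour $c$. For $j<2k$, it means that for every $u'\geq u$ there are $u''\geq t>u'$ such that $(\bar t^\frown t,u'')$ forces $c$. The relation is preserved when $u$ is increased.

We claim that for each pair $(\bar t,u)$ there is $u'\geq u$ such that $(\bar t,u')$ forces some colour. This is clear for $j=2k$. Suppose it holds for length $j+1$, and let $\bar t$ have length $j$. For each $t>u$, choose $u(t)\geq t$ and a colour $c(t)$ forced by $(\bar t^\frown t,u(t))$. Apply the first paragraph above a strict extension of $u$. Some set $\{t:c(t)=c\}$ is then dense above a node $u'\geq u$. As no node is maximal, $(\bar t,u')$ forces $c$.

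Choose $u$ and $c$ such that $(\varnothing,u)$ forces $c$. Start with two empty tuples. At each step we may extend either tuple by a node strictly above the current $u$, and then increase $u$, so that both tuples continue to force $c$. Choosing the entries in the order
\[
 t_1,\ldots,t_k,\quad s_1,t_1',\ldots,s_k,t_k',\quad s_1',\ldots,s_k'
\]
gives the required tuples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wld}(i)]
Let $X=X_{\mathcal T}$ for the tree of cardinality $\cont$ described above. By Proposition~\ref{prop:space}, only the nonembedding assertions remain. For a strictly increasing $k$-tuple $\bar t$, put
\[
 x(\bar t)=\frac1k\sum_{i=1}^k\chi_{t_i}\in B_X.
\]
If $t_k<s_1$, then $\norm{x(\bar t)-x(\bar s)}=1$, because the difference equals $1$ on the support of $\chi_{t_k}-\chi_{s_1}$ and both vectors lie between $0$ and $1$. If $s_1<t_1'<\cdots<s_k<t_k'$, then the idempotents $\chi_{s_i}-\chi_{t_i'}$ are disjoint, so $\norm{x(\bar s)-x(\bar t')}=1/k$.

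Let $r>0$ and let $F=(F_n)\colon rB_X\to\ell_\infty$ be any map. Put
\begin{align*}
 \rho&=\inf\bigl\{\norm{F(x)-F(y)}:x,y\in rB_X,\ \norm{x-y}\geq r\bigr\},\\
 \omega&=\sup\bigl\{\norm{F(x)-F(y)}:x,y\in rB_X,\ \norm{x-y}\leq r/k\bigr\}.
\end{align*}
We claim that $\rho\leq\omega$. Suppose that $\rho>\omega$. For every increasing $2k$-tuple $(\bar t,\bar s)$ we can then choose $n\in\N$, a sign $\theta$ and $q\in\mathbb Q$ such that
\[
 \theta F_n(rx(\bar t))<q\qquad\text{and}\qquad\theta F_n(rx(\bar s))>q+\omega.
\]
Colour the tuple by $(n,\theta,q)$. The two tuples given by Lemma~\ref{lem:ramsey} satisfy
\[
 \theta F_n(rx(\bar s))-\theta F_n(rx(\bar t'))>\omega,
\]
although $\norm{rx(\bar s)-rx(\bar t')}=r/k$. This contradicts the definition of $\omega$.

For a uniform embedding of $B_X$, take $r=1$. Then $\rho>0$, while $\omega\to0$ as $k\to\infty$. For a coarse embedding of $X$, take $r=k$. Then $\omega$ stays bounded, while $\rho\to\infty$. Both are impossible. Finally, a uniformly continuous section of $Q$ over $B_X$ would be a uniform embedding, with inverse $Q$.
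\end{proof}

Pelant, Holick\'y and Kalenda showed that $C[0,\omega_1]$ does not embed uniformly into any $c_0(I)$ \cite{PHK}. Our example shows that this can also happen for $C(K)$ with $K$ Corson compact.

\begin{corollary}
The space $X$ of Theorem~\ref{thm:wld}(i) embeds neither uniformly nor coarsely into any $c_0(I)$. Moreover, $Q^{-1}(X)$ is neither uniformly homeomorphic nor coarsely equivalent to $c_0\oplus X$.
\end{corollary}

\begin{proof}
The space $X$ has cardinality $\cont$, so the range of a map from $X$ into $c_0(I)$ lies in an isometric copy of a subspace of $c_0(\cont)$. That space Lipschitz embeds into $\ell_\infty$ by \cite{AhL}, and the first assertion follows from Theorem~\ref{thm:wld}(i). The second follows because $Q^{-1}(X)$ is a subspace of $\ell_\infty$.
\end{proof}

\begin{corollary}\label{cor:independence}
If ZFC is consistent, then each of the following statements is independent of it.
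\begin{enumerate}
\item[(a)] Every WLD space of density $\aleph_1$ Lipschitz embeds into $\ell_\infty$.
\item[(b)] Whenever $Y$ contains $c_0$ and $Y/c_0$ is WLD of density $\aleph_1$, the space $Y$ is Lipschitz isomorphic to $c_0\oplus Y/c_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under Martin's axiom with $\cont>\aleph_1$, statement (b) follows from Theorem~\ref{thm:wld}(ii) and Lemma~\ref{lem:split}. By Theorem~\ref{thm:facts}(iv), statement (b) implies (a): apply it to $Y=Q^{-1}(X)$. Under the continuum hypothesis, the space of Theorem~\ref{thm:wld}(i) has density $\aleph_1$, so (a), and hence (b), fails.
\end{proof}

\begin{remark}
The counterexample uses only (T1) and (T2). These also hold for a Suslin tree in which every node has uncountably many extensions. Statements (a) and (b) therefore fail whenever a Suslin tree exists.
\end{remark}

\begin{remark}
The weakly countably determined spaces form a class between the WCG and the WLD spaces. Theorem~\ref{thm:wld}(ii) covers them under Martin's axiom when the density is less than $\cont$. We do not know whether all of them are $\lambda$-liftable for some $\lambda$ in ZFC. By Theorem~\ref{thm:hubs}, this is exactly the question of whether they admit hub systems.
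\end{remark}

\end{document}
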